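\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sS}{\mathscr S}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Bi}{B_{\mathrm{int}}}
\newcommand{\gi}{\gamma_{\mathrm{int}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}[1]{\xleftrightarrow{#1}}

\title{\bf Slightly supercritical percolation on nonamenable graphs:\\
A short proof of the volume growth estimates}
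\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Hutchcroft proved that intrinsic balls in Bernoulli bond percolation on a
quasi-transitive graph have purely exponential expected growth when
$p_c<p<p_{2\to2}$. He also determined their expected volume up to constants as
$p\downarrow p_c$, both with and without conditioning on the cluster being
infinite. We give a short proof of these theorems using only the Harris and BK
inequalities, Russo's formula, and the sharpness of the phase transition. The
main step is a supermultiplicative inequality for the expected volume, which we
prove by counting pivotal edges according to their intrinsic distance from the
root.

\section{Introduction}\label{sec:intro}

This paper concerns the volume growth of clusters in supercritical Bernoulli bond
percolation on a connected, locally finite, quasi-transitive graph $G=(V,E)$. On a
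regular tree the clusters are branching processes, and their expected growth can
be computed exactly. Hutchcroft \cite{HutII} showed that the resulting formulas
remain true up to constants on a large class of nonamenable graphs. Our aim is to
give a simpler, self-contained proof of this fact.

\medskip

Write $T_p(u,v)=\bP_p(u\leftrightarrow v)$, and let $p_{2\to2}$ be the supremum of
those $p$ for which the norm $\|T_p\|_{2\to2}$ of this matrix on $\ell^2(V)$ is
finite. The hypothesis of \cite{HutII} is the \emph{$L^2$ boundedness condition}
$p_c<p_{2\to2}$, which originates in \cite{HutHyp,HutL2}. A recent preprint
\cite{OpenAI} gives a proof that this condition holds on every nonamenable
quasi-transitive graph; we do not rely on that result.

\medskip

\textbf{Notation:} The law of Bernoulli-$p$ percolation and its expectation are
denoted by $\bP_p$ and $\bE_p$. We fix a parameter $p_*\in(p_c,p_{2\to2})$. The
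symbols $\preceq$, $\succeq$, and $\asymp$ hide positive multiplicative constants
that depend only on $G$ and $p_*$, and named constants such as $C_1$ have the same
dependence. Radii are always integers.

\subsection{Expected volume growth}

Let $\Bi(v,r)$ and $\partial\Bi(v,r)$ be the sets of vertices whose
\textbf{intrinsic distance} from $v$, meaning the graph distance in the open
subgraph, is at most $r$ and exactly $r$ respectively. Set
\[
\Gr_p(r)=\max_{v\in V}\bE_p\left[\#\Bi(v,r)\right]
\qquad\text{and}\qquad
\gi(p)=\lim_{r\to\infty}\frac1r\log\Gr_p(r).
\]
The limit exists by submultiplicativity; see \eqref{eq:Markov} below. We prove the
following two results, which are Theorems 1.1 and 1.2 of \cite{HutII}.

\begin{theorem}[Pure exponential growth]\label{thm:pure}
If $G$ is connected, locally finite, and quasi-transitive, then for each
$p\in(p_c,p_{2\to2})$ there are $0<c_p\le C_p<\infty$ such that
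\[
c_pe^{\gi(p)r}\le\bE_p\left[\#\partial\Bi(v,r)\right]
\le\bE_p\left[\#\Bi(v,r)\right]\le C_pe^{\gi(p)r}
\]
for all $v\in V$ and $r\ge0$.
\end{theorem}

\begin{theorem}[Near-critical growth]\label{thm:near}
If $G$ is connected, locally finite, and quasi-transitive and
$p_c<p_*<p_{2\to2}$, then
\begin{align}
\gi(p)&\asymp p-p_c,\label{eq:rate}\\
\bE_p\left[\#\Bi(v,r)\right]
&\asymp\left(r\wedge\frac1{p-p_c}\right)e^{\gi(p)r},\label{eq:uncond}\\
\bE_p\left[\#\Bi(v,r)\mid v\leftrightarrow\infty\right]
&\asymp\left(r\wedge\frac1{p-p_c}\right)^2e^{\gi(p)r},\label{eq:cond}
\end{align}
uniformly in $v\in V$, $r\ge1$, and $p\in(p_c,p_*]$.
\end{theorem}

\begin{remark}
Taking $p_*=(p_c+p_{2\to2})/2$ gives the formulation of \cite{HutII}, in which the
constants depend only on $G$. The ball of radius $0$ is a single vertex, so to
include $r=0$ in \eqref{eq:uncond} and \eqref{eq:cond} one must replace $r$ by
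$r\vee1$ in the prefactors. We do not revisit the other results of \cite{HutII},
which concern almost sure growth, anchored expansion, and a variant of
Theorem~\ref{thm:pure} under a modified open triangle condition.
\end{remark}

\subsection{About the proof}

The proof in \cite{HutII}, which is the only previous one we know of, derives a
differential inequality for the generating function of the sphere sizes. This is
done first for well-separated pairs of vertices and then in general by local
surgery. Pointwise bounds are extracted using a Tauberian lemma and a dyadic
recursion. That proof also draws on mean-field critical estimates
\cite{KN,Sapozhnikov}, on extrinsic growth and ballisticity estimates from
\cite{HutL2}, and on the sharp tail bound for the radius of finite supercritical
clusters that is a main theorem of \cite{HutI}.

We need none of these ingredients. They are replaced by the inequality
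\[
\Gr_p(r)\Gr_p(s)\preceq\Gr_p(r-L)\Gr_p(s)+L\Gr_p(r+s),
\]
in which $L\ge1$ is arbitrary. Dividing by $\Gr_p(s)$, sending $s\to\infty$, and
choosing $L$ to be of order $r\wedge\gi(p)^{-1}$ gives the upper bounds in
Theorem~\ref{thm:pure} and \eqref{eq:uncond} at once. The same pivotal count,
integrated in $p$, gives \eqref{eq:rate} and a one-arm bound. The estimate
\eqref{eq:cond} then follows by the second moment method.

\medskip

Several steps have close precedents. The case $s=r$, $L=r+1$, $p=p_c$ of the
inequality above was proven under the triangle condition by Kozma and Nachmias
\cite[Section 3]{KN}, building on Aizenman and Newman \cite{AN}. The use of
Cauchy--Schwarz and a last-exit decomposition in place of local surgery is close
to Hutchcroft's treatment of the susceptibility in \cite[Section 2]{HutTri}.
Reversed BK-type inequalities for extrinsic quantities on $\mathbb Z^d$ appear in
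\cite{HMS,PS}. The new feature here is the parameter $L$: we pay only for pivotal
edges in the outermost $L$ layers of a ball, and this is what produces the sharp
prefactor. The lower bound on spheres is a version of \cite[Lemma 3.4]{HutII}, and
the truncation in Proposition~\ref{prop:spheres} is adapted from
\cite[Sections 3.1 and 4]{HutII}. Our proof of the one-arm bound, which at $p_c$
is due to Kozma and Nachmias \cite{KN}, follows the scheme used for the extrinsic
one-arm probability by van Engelenburg, Garban, Panis, and Severo \cite{EGPS},
after Dewan and Muirhead \cite{DM}. In place of relative entropy we use the
Cauchy--Schwarz argument of O'Donnell and Servedio \cite{OS}.

\medskip

We quote only the following standard facts. For the first three, see
\cite[Chapter 2]{Grimmett}.
\begin{itemize}
\item \emph{Harris' inequality.} Increasing events are non-negatively correlated.
\item \emph{The BK inequality.} If $A_1,\dots,A_k$ are increasing events witnessed
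by finite sets of open edges, then the event $A_1\circ\dots\circ A_k$ that they
have disjoint witnesses has probability at most $\prod_i\bP_p(A_i)$.
\item \emph{Russo's formula.} If $A$ is increasing and depends on finitely many
edges, then $\frac{d}{dp}\bP_p(A)=\sum_e\bP_p(e\text{ is pivotal for }A)$.
\item \emph{Sharpness} \cite{AB,AV}. On a connected, locally finite,
quasi-transitive graph, the cluster of each vertex has finite expected size when
$p<p_c$.
\end{itemize}

\section{Unconditioned growth in the $L^2$ regime}\label{sec:uncond}

In this section we prove Theorem~\ref{thm:pure} and the estimates \eqref{eq:rate}
and \eqref{eq:uncond}. The graph $G$ is infinite, as otherwise $p_c=p_{2\to2}=1$.
Let $M$ be its maximum degree, and let $I=[p_c/2,p_*]$, a compact subinterval of
$(0,1)$. We write $\{x\conn{r}y\}$ for the event $\{y\in\Bi(x,r)\}$. For $r<0$ we
set $\Bi(v,r)=\emptyset$ and $\Gr_p(r)=0$.

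\medskip

We start with three elementary observations. First, given $v$, let $E_r$ be the
random set of edges with an endpoint in $\Bi(v,r-1)$, and let $\cF_r$ be the
$\sigma$-algebra generated by $E_r$ and the states of its edges. This information
determines $\Bi(v,j)$ for $j\le r$, and conditionally on it the remaining edges
still form Bernoulli-$p$ percolation. Every vertex of
$\Bi(v,r+s)\setminus\Bi(v,r-1)$ is joined to $\partial\Bi(v,r)$ by an open path of
length at most $s$ that avoids $E_r$, namely the final part of a geodesic from
$v$. Hence
\begin{equation}\label{eq:Markov}
\bE_p\left[\#\Bi(v,r+s)\mid\cF_r\right]
\le\#\Bi(v,r-1)+\#\partial\Bi(v,r)\cdot\Gr_p(s)
\end{equation}
for $r,s\ge0$. In particular $\Gr_p(r+s)\le\Gr_p(r)\Gr_p(s)$, so that $\gi(p)$
exists and lies in $[0,\log(M+1)]$ by Fekete's lemma. We abbreviate
\[
\gamma=\gi(p)\qquad\text{and}\qquad\xi=1/\gamma\in(0,\infty],
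\]
and note that $\xi\succeq1$. Second, since $\Gr_p(kr)$ is a telescoping product of
$k$ ratios of the form $\Gr_p(r+s)/\Gr_p(s)$, we have for each $r\ge0$ that
\begin{equation}\label{eq:ratio}
\liminf_{s\to\infty}\frac{\Gr_p(r+s)}{\Gr_p(s)}\le e^{\gamma r}
\le\limsup_{s\to\infty}\frac{\Gr_p(r+s)}{\Gr_p(s)}.
\end{equation}
Third, there is a constant $D$ such that every vertex is within distance $D$ of
every orbit of $\operatorname{Aut}(G)$. By Harris' inequality,
$p^D\Gr_p(r)\le\bE_p[\#\Bi(v,r+D)]\le(M+1)^D\bE_p[\#\Bi(v,r)]$, and so
\begin{equation}\label{eq:base}
\bE_p\left[\#\Bi(v,r)\right]\asymp\Gr_p(r)
\qquad\text{for $v\in V$, $r\ge0$, and $p\in I$.}
\end{equation}

The next proposition is the heart of the paper. We derive its consequences in
Section~\ref{subsec:deduction} and prove it in Section~\ref{subsec:key}.

\begin{prop}[Supermultiplicativity]\label{prop:key}
For all $p\in I$ and all integers $r,s\ge0$ and $L\ge1$,
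\begin{equation}\label{eq:key}
\Gr_p(r)\Gr_p(s)\preceq\Gr_p(r-L)\Gr_p(s)+L\Gr_p(r+s).
\end{equation}
Moreover, for all $q<p$ in $I$ and $r\ge0$,
\begin{equation}\label{eq:sprinkle}
(p-q)\Gr_q(r)^2\preceq\Gr_p(2r).
\end{equation}
\end{prop}

\subsection{Deduction of the growth estimates from Proposition~\ref{prop:key}}
\label{subsec:deduction}

\begin{lemma}\label{lem:growth}
For all $p\in(p_c,p_*]$, $v\in V$, and $r\ge1$,
\[
\bE_p\left[\#\partial\Bi(v,r)\right]\succeq e^{\gamma r}
\qquad\text{and}\qquad
\bE_p\left[\#\Bi(v,r)\right]\asymp(r\wedge\xi)e^{\gamma r}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We begin with the lower bounds. By \eqref{eq:base} and \eqref{eq:Markov},
\[
\frac{\Gr_p(r+s)}{\Gr_p(s)}\preceq
\frac{\Gr_p(r)}{\Gr_p(s)}+\bE_p\left[\#\partial\Bi(v,r)\right].
\]
As $p>p_c$, we have $\Gr_p(s)\to\infty$ as $s\to\infty$, so the bound on spheres
follows from \eqref{eq:ratio}. Summing it over the radii in $[r-(r\wedge\xi),r]$
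gives the lower bound on balls.

For the upper bound, put $b(r)=e^{-\gamma r}\Gr_p(r)$. Divide \eqref{eq:key} by
$\Gr_p(s)$, take the $\liminf$ as $s\to\infty$, and apply \eqref{eq:ratio}. This
gives a constant $C_0\ge1$ such that
\[
b(r)\le C_0e^{-\gamma L}b(r-L)+C_0L\qquad\text{for all $r\ge0$ and $L\ge1$.}
\]
Taking $L=r+1$ yields $b(r)\le C_0(r+1)$. If $\xi<\infty$, taking
$L=\lceil\xi\log(2C_0)\rceil$ yields $b(r)\le\frac12b(r-L)+C_0L$. Since $b$
vanishes on the negative integers, induction gives $b(r)\le2C_0L\preceq\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}, \eqref{eq:rate}, and
\eqref{eq:uncond}]
Let $p\in(p_c,p_*]$ and $q=(p+p_c)/2$. Lemma~\ref{lem:growth} gives
$\Gr_q(r)\succeq r$ and $\Gr_p(2r)\preceq re^{2\gamma r}$. By \eqref{eq:sprinkle},
there is therefore a constant $C\ge1$ such that
\[
(p-p_c)r\le Ce^{2\gamma r}\qquad\text{for all $r\ge1$.}
\]
Choosing $r=\lceil eC/(p-p_c)\rceil$ shows that $\gamma\ge1/(2r)\succeq p-p_c$.

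The reverse bound is standard. The event $\{v\conn{r}y\}$ has at most $r$ open
pivotal edges when it occurs, and none otherwise. Russo's formula thus gives
$\frac{d}{dt}\log\bE_t[\#\Bi(v,r)]\le r/t$, and hence
$\gi(p)\le\gi(q)+\log(p/q)$ for all $0<q<p$. By sharpness $\gi(q)=0$ for $q<p_c$,
so that $\gi(p)\le\log(p/p_c)\preceq p-p_c$.

This proves \eqref{eq:rate}. In particular $\xi\asymp(p-p_c)^{-1}$ is finite, and
Lemma~\ref{lem:growth} gives \eqref{eq:uncond}. Applied with $p_*=p$, it also
gives Theorem~\ref{thm:pure}, the case $r=0$ being trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{subsec:key}

For $A\subseteq V$, write $\Bi(A,s)=\bigcup_{a\in A}\Bi(a,s)$. The following lemma
says that the union bound for this set is always sharp up to a constant. It is the
only place where we use the operator norm of $T_p$.

\begin{lemma}\label{lem:union}
For all finite $A\subseteq V$, $s\ge0$, and $p\in I$, we have
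$\bE_p[\#\Bi(A,s)]\succeq\#A\cdot\Gr_p(s)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Let $N(y)=\#\{a\in A:a\conn{s}y\}$, so that
$\sum_y\bE_pN(y)\succeq\#A\cdot\Gr_p(s)$ by \eqref{eq:base}. Suppose that
$a\conn{s}y$ and $b\conn{s}y$. Take a geodesic from $a$ to $y$, and follow an open
path from $b$ to $y$ until it first meets this geodesic, at $w$ say. Then
$\{a\leftrightarrow w\}\circ\{b\leftrightarrow w\}\circ\{w\conn{s}y\}$ occurs. The
BK inequality therefore gives
\[
\sum_{y}\bE_p\left[N(y)^2\right]
\le\sum_{w}\Bigl(\sum_{a\in A}T_p(a,w)\Bigr)^2\Gr_p(s)
\le\|T_{p_*}\|_{2\to2}^2\cdot\#A\cdot\Gr_p(s).
\]
The claim follows since, by Cauchy--Schwarz,
$(\sum_y\bE_pN(y))^2\le\bE_p[\#\{y:N(y)>0\}]\cdot\sum_y\bE_p[N(y)^2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $v\in V$ and a Bernoulli-$p$ configuration $\omega$, and set
\[
A=\Bi(v,r)\qquad\text{and}\qquad A^-=\Bi(v,r-L).
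\]
Obtain $\omega'$ from $\omega$ by independently resampling the edges of $E_r$, and
write $\Bi'$ for balls in $\omega'$. Given $\cF_r$, the sets $A$ and $A^-$ are
determined and $\omega'$ is Bernoulli-$p$ percolation on all of $G$. So
Lemma~\ref{lem:union}, \eqref{eq:base}, and the union bound give
\begin{equation}\label{eq:resampled}
\bE_p\left[\#\Bi'(A,s)\right]\succeq\Gr_p(r)\Gr_p(s)
\qquad\text{and}\qquad
\bE_p\left[\#\Bi'(A^-,s)\right]\le\Gr_p(r-L)\Gr_p(s).
\end{equation}

Define the \textbf{height} $h(e)$ of an edge $e$ to be the intrinsic distance in
$\omega$ from $v$ to the nearer endpoint of $e$. Suppose that $y$ belongs to
$\Bi'(A,s)$ but to neither $\Bi'(A^-,s)$ nor $\Bi(v,r+s)$. Take an $\omega'$-open
path of length at most $s$ from $A$ to $y$. Let $x$ be its last vertex in $A$, and
let $e$ be the edge that it crosses next, which exists as $y\notin A$. We have
$x\notin A^-$ since $y\notin\Bi'(A^-,s)$, and so $r-L<h(e)\le r$. The part of the
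path after $e$ has no vertex in $A$, so it was not resampled and is open in
$\omega$. Thus $\{v\conn{r+s}y\}$ holds in $\omega\cup\{e\}$ but not in $\omega$,
which means that $e$ is pivotal for this event. Taking expectations and using
\eqref{eq:resampled}, we obtain
\begin{equation}\label{eq:master}
\Gr_p(r)\Gr_p(s)\preceq\Gr_p(r-L)\Gr_p(s)+\bE_p\left[\#\Bi(v,r+s)\right]+\Pi,
\end{equation}
where
\[
\Pi=\sum_{y\in V}\sum_{e\in E}
\bP_p\bigl(e\text{ is pivotal for }\{v\conn{r+s}y\}\text{ and }r-L<h(e)\le r\bigr).
\]

Neither the pivotality nor the height of $e$ depends on the state of $e$. Hence
$p\Pi$ is the expected number of pairs $(y,e)$ as above in which $e$ is also open.
For such a pair $y\in\Bi(v,r+s)$, and $e$ lies on every geodesic from $v$ to $y$.
The successive edges of a geodesic from $v$ have heights $0,1,2,\dots$, so each
$y$ belongs to at most $L$ such pairs. It follows that $p\Pi\le L\Gr_p(r+s)$,
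which proves \eqref{eq:key}.

For \eqref{eq:sprinkle}, take $s=r$ and $L=r+1$, and let
$f(t)=\bE_t[\#\Bi(v,2r)]$. At parameter $t\in I$, Russo's formula gives
$\Pi\le f'(t)$, so that \eqref{eq:master} becomes $\Gr_t(r)^2\preceq f(t)+f'(t)$.
Both $\Gr_t(r)$ and $f(t)$ increase with $t$, so integrating over $[q,p]$ gives
$(p-q)\Gr_q(r)^2\preceq2f(p)\le2\Gr_p(2r)$.
\end{proof}

\section{Growth conditioned on an infinite cluster}\label{sec:cond}

In this section we prove \eqref{eq:cond}. Throughout, $p\in(p_c,p_*]$ and $v\in V$
are arbitrary, and we write
\[
X_r=\#\Bi(v,r)\qquad\text{and}\qquad Z_r=\#\partial\Bi(v,r).
\]
By Lemma~\ref{lem:growth}, $\Gr_p(n)\preceq\xi e^{\gamma n}$ for all $n\ge0$. The
lower bound in \eqref{eq:cond} will come from the following estimate.

\begin{prop}[Large spheres]\label{prop:spheres}
There is a constant $\eps>0$ such that, for all $r\ge1$,
\[
\bP_p\bigl(Z_r\ge\eps(r\wedge\xi)e^{\gamma r}\text{ and }v\leftrightarrow\infty\bigr)
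\succeq1/\xi.
\]
\end{prop}

We first prove a one-arm bound. Let $\sA(x,n)$ be the event that there is an open
self-avoiding path of length $n$ starting at $x$, and let
$\pi_p(n)=\max_x\bP_p(\sA(x,n))$. The event $\sA(v,n)$ contains $\{Z_n>0\}$, and
has the advantage of being increasing.

\begin{lemma}\label{lem:arm}
For all $n\ge1$, we have $\pi_p(n)\preceq1/(n\wedge\xi)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:arm}]
Let $q\in I$ with $q<p$. If $\sA(v,2r)$ occurs, then
$\{v\conn{r}x\}\circ\sA(x,r)$ occurs for each of the $r$ vertices $x$ that follow
$v$ on the path. By the BK inequality and monotonicity,
\begin{equation}\label{eq:contract}
\pi_q(2r)\le\frac{\Gr_q(r)}{r}\,\pi_p(r).
\end{equation}

Next we compare $\pi_p$ with $\pi_q$. Let $t\in I$, and put
$S=\sum_{e\in E_n}(\omega(e)-t)$, where $\omega(e)\in\{0,1\}$ is the state of $e$.
Revealing the edges of $E_n$ one at a time in breadth-first order expresses $S$ as
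a sum of martingale differences, so that
\[
\bE_t[S^2]=t(1-t)\bE_t[\#E_n]\le M\Gr_t(n).
\]
Each of the finitely many atoms of $\cF_n$ has probability $t^a(1-t)^b$, where $a$
and $b$ count the open and closed edges of $E_n$. The logarithmic derivative of
this probability is $S/(t(1-t))$. Since $\sA(v,n)\in\cF_n$, Cauchy--Schwarz gives
\[
\frac{d}{dt}\bP_t(\sA(v,n))=\frac{\bE_t[S;\sA(v,n)]}{t(1-t)}
\preceq\sqrt{\bP_t(\sA(v,n))\Gr_t(n)}.
\]
Integrating over $[q,p]$ and maximizing over $v$, we find a constant $C_1$ such
that
\begin{equation}\label{eq:compare}
\sqrt{\pi_p(n)}\le\sqrt{\pi_q(n)}+C_1(p-q)\sqrt{\Gr_p(n)}.
\end{equation}

Now let $1\le r\le\xi$, so that $\Gr_p(2r)\preceq r$ by Lemma~\ref{lem:growth}. By
\eqref{eq:sprinkle}, there is a constant $\lambda>0$ such that $\Gr_q(r)\le r/4$
whenever $q=p-\lambda/r$ belongs to $I$. Using this $q$ in \eqref{eq:contract},
and in \eqref{eq:compare} with $n=2r$, gives a constant $C_2$ such that
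\[
\sqrt{\pi_p(2r)}\le\frac12\sqrt{\pi_p(r)}+\frac{C_2}{\sqrt r}.
\]
If $q\notin I$ then $r<2\lambda/p_c$, and the same inequality holds trivially
after enlarging $C_2$. Thus $g(r)=\sqrt{r\pi_p(r)}$ satisfies $g(1)\le1$ and
$g(2r)\le g(r)/\sqrt2+\sqrt2C_2$ for $1\le r\le\xi$. It follows that
$g(r)\preceq1$ whenever $r\le\xi$ is a power of two. This proves the lemma, since
$\pi_p$ is decreasing and at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spheres}]
We first bound the second moment of $X_n$. Given $y,z\in\Bi(v,n)$, take geodesics
from $v$ to $y$ and from $v$ to $z$, and let $x$ be the last vertex of the second
that lies on the first. Put $m=\lceil\xi\rceil$, and choose $k$ so that the
intrinsic distance from $v$ to $x$ lies in $[km,(k+1)m)$. Then
$\{v\conn{(k+1)m}x\}\circ\{x\conn{n-km}y\}\circ\{x\conn{n-km}z\}$ occurs. Since
$1\le\gamma m\preceq1$, the BK inequality gives
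\begin{equation}\label{eq:second}
\bE_p[X_n^2]\le\sum_{0\le k\le n/m}\Gr_p((k+1)m)\Gr_p(n-km)^2
\preceq\xi^3e^{2\gamma n}\sum_{k\ge0}e^{(1-k)\gamma m}
\preceq\xi^3e^{2\gamma n}.
\end{equation}

Let $\sS=\{Z_r\ge\eps(r\wedge\xi)e^{\gamma r}\}\in\cF_r$. By \eqref{eq:Markov} and
Lemmas~\ref{lem:growth} and~\ref{lem:arm}, there are positive constants $c$ and
$C$ such that, for all $n\ge r\vee\xi$, we have $\bE_p[X_n]\ge c\xi e^{\gamma n}$
and
\[
\bE_p[X_n;\sS^c]
\le\Gr_p(r)+\eps(r\wedge\xi)e^{\gamma r}\,\bP_p(Z_r>0)\Gr_p(n-r)
\le\Gr_p(r)+C\eps\xi e^{\gamma n}.
\]
Take $\eps=c/(4C)$, and fix $j\ge1$. As $\bE_p[X_n;Z_j=0]\le\Gr_p(j)$ and
$\gamma>0$, we have for all sufficiently large $n$ that
\[
\bE_p\bigl[X_n;\sS\cap\{Z_j>0\}\bigr]
\ge\frac{3c}{4}\xi e^{\gamma n}-\Gr_p(r)-\Gr_p(j)\ge\frac c2\xi e^{\gamma n}.
\]
By Cauchy--Schwarz and \eqref{eq:second}, $\bP_p(\sS\cap\{Z_j>0\})\succeq1/\xi$,
with a constant that does not depend on $j$. The events $\{Z_j>0\}$ decrease to
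$\{v\leftrightarrow\infty\}$ as $j\to\infty$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Only \eqref{eq:cond} remains, and by \eqref{eq:rate} we may replace $(p-p_c)^{-1}$
by $\xi$ in its statement. Proposition~\ref{prop:spheres} and Lemma~\ref{lem:arm}
give
\begin{equation}\label{eq:theta}
1/\xi\preceq\bP_p(v\leftrightarrow\infty)\le\pi_p(\lceil\xi\rceil)\preceq1/\xi.
\end{equation}

For the lower bound, Proposition~\ref{prop:spheres} and \eqref{eq:theta} show that
$\bE_p[Z_j\mid v\leftrightarrow\infty]\succeq(j\wedge\xi)e^{\gamma j}$ for all
$j\ge1$. Put $\ell=r\wedge\xi$. There are at least $\ell/2$ integers $j$ in
$[r-\ell/2,r]$, and each of them satisfies $j\wedge\xi\ge\ell/2$ and
$\gamma j\ge\gamma r-1/2$. Summing over these $j$ gives
$\bE_p[X_r\mid v\leftrightarrow\infty]\succeq\ell^2e^{\gamma r}$.

For the upper bound when $r\ge\xi$, \eqref{eq:theta} gives
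$\bE_p[X_r\mid v\leftrightarrow\infty]\preceq\xi\Gr_p(r)\preceq\xi^2e^{\gamma r}$.
Suppose instead that $r<\xi$. If $v\conn{r}y$ and $v\leftrightarrow\infty$, take an
infinite open self-avoiding path from $v$, and let $x$ be its last vertex on a
fixed geodesic from $v$ to $y$. Then
$\{v\conn{r}x\}\circ\{x\conn{r}y\}\circ\sA(x,\lceil\xi\rceil)$ occurs. The BK
inequality, \eqref{eq:theta}, and Lemma~\ref{lem:growth} now give
\[
\bE_p[X_r\mid v\leftrightarrow\infty]
\le\frac{\Gr_p(r)^2\,\pi_p(\lceil\xi\rceil)}{\bP_p(v\leftrightarrow\infty)}
\preceq r^2.\qedhere
\]
\end{proof}

\section{Open problems}

We close with two questions that the argument above does not answer.

\begin{question}
Does \eqref{eq:key} hold whenever the triangle diagram $\sup_vT_p^3(v,v)$ is
finite, with a constant controlled by that diagram in place of $\|T_p\|_{2\to2}$?
\end{question}

\begin{question}
Under the hypotheses of Theorem~\ref{thm:near}, can the constant $C_p$ in the
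bound $\bE_p[\#\partial\Bi(v,r)]\le C_pe^{\gi(p)r}$ on spheres be chosen to stay
bounded as $p\downarrow p_c$?
\end{question}

\end{document}
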